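\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}[lem]{Corollary}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{pro}[lem]{Proposition}
\newtheorem{rem}[lem]{Remark}

\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\ba}{\mathbf{a}}

\title{Vanishing Cycles, Schur Q-Polynomials\\ and Minimal Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X$ be a smooth projective variety of even dimension with an ADE root system of vanishing cycles, of rank $N$ and Coxeter number $h$. We show that the all-genus Gromov-Witten potential of $X$, as a function of the descendants of these cycles, lies in a universal space defined by Schur Q-polynomials. The Hilbert series of this space is a product of Rogers-Ramanujan type, and the space is a unitary Virasoro module of central charge $2N/(h+2)$. In types $E_6$, $E_7$, $E_8$ one obtains the minimal models of central charge $6/7$, $7/10$, $1/2$. When $X$ satisfies the Virasoro constraints, this gives a reconstruction formula, and a BPZ equation for the invariants without vanishing cycle insertions. For example, all descendant invariants of del Pezzo surfaces of degrees $1$ and $2$ are obtained by linear differential operators from those of the classes $1$, $c_1$ and $c_1^2$.
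\end{abstract}

\section{Introduction}

The Gromov-Witten potential of a point is the Kontsevich-Witten tau function $\tau_{KW}$ of the KdV hierarchy (cf. \cite{W} and \cite{K}). Mironov and Morozov found that it has a simple expansion in Schur Q-polynomials \cite{MM}. Liu and Yang derived this expansion from the action of Virasoro operators on Q-polynomials \cite{LY}. Since Virasoro constraints make sense for every smooth projective variety, they suggested that the method could apply to other geometric models. In this paper we use Q-polynomials and Virasoro operators to study varieties of arbitrary even dimension.

We consider invariants with insertions of vanishing cycles. The usual tool for these is invariance under monodromy, which is very effective when the monodromy group is dense in an orthogonal or symplectic group (cf. \cite{Hu1} and \cite{ABPZ}). Invariance under a finite Weyl group is much weaker: it reduces the number of independent descendant insertions only by a bounded factor. We will show that the true number is far smaller, and that it is controlled by a conformal field theory of central charge less than $2$, whatever the rank.

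Let $X$ be a smooth connected projective variety of dimension $2m\geq2$ which is a fibre of a projective morphism from a smooth variety to a smooth curve. A path to a fibre whose only singularity is one ordinary double point determines a vanishing cycle $\delta\in H^{2m}(X)$. Its Poincar\'e square is $(\delta,\delta)=2(-1)^m$. We call $\al=\pm(\sqrt{-1})^m\delta$ a {\it root}, so that $(\al,\al)=2$. A {\it root system of vanishing cycles} is a set $\Phi$ of roots, all coming from one family, which is a finite irreducible root system for the Poincar\'e pairing. It need not contain all the roots of the family. Let $\h$ be its complex span, $N$ its rank, $h$ its Coxeter number, and $d_1,\dots,d_N$ the degrees of its Weyl group.

The classical examples are quadrics ($A_1$), intersections of two quadrics ($D_{2m+3}$), and del Pezzo surfaces of degrees $3,2,1$ ($E_6,E_7,E_8$). In these examples $\h^\perp$ is spanned by the powers of $c_1(X)$.

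Let $Z_X(\bs,\bx)$ be the total descendant potential of $X$ (see section \ref{sec:GW}), with the general insertion written as
\begin{equation}\label{eqn:ins}
\sum_{k\geq0}\tau_k(s_k)+\hbar\sum_{k\geq0}(2k+1)!!\,\tau_k(x_{2k+1}),
\qquad s_k\in\h^\perp,\quad x_{2k+1}\in\h .
\end{equation}
Let $\F$ be the ring of polynomials in $\bx=(x_1,x_3,\dots)$, where the coordinates of $x_j$ have degree $j$. For $\al\in\Phi$ write
\begin{equation}\label{eqn:t}
x_j=t_j\al+x_j',\qquad x_j'\in\h\cap\al^\perp,\qquad \bt=(t_1,t_3,\dots).
\end{equation}
Define $K_\Phi\subset\F$ to be the space of polynomials which, for every $\al\in\Phi$, have the form $\sum_\la f_\la(\bx')\,Q_{2\la}(\bt)$ with $\la$ running over strict partitions. This is a graded space which depends only on the type of $\Phi$.

\begin{thm}\label{thm:main}
Every homogeneous component of $Z_X$ with respect to $\bx$ is a linear combination of elements of $K_\Phi$, with coefficients independent of $\bx$. Moreover,
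\begin{equation}\label{eqn:Hilb}
\sum_{d\geq0}\dim (K_\Phi)_d\;q^d=\prod_{i=1}^N\prod_{k\geq0}\frac1{1-q^{\,d_i+k(h+2)}} .
\end{equation}
\end{thm}

Thus the derivatives of $Z_X$ of weight $d$ at $\bx=0$ span a space whose dimension is at most the coefficient of $q^d$ in \eqref{eqn:Hilb}. For $E_8$ and $d=12$ this bound is $3$. For $A_2$ the product is one of the two Rogers-Ramanujan products. The theorem assumes neither semisimplicity nor the Virasoro constraints.

Let $x_j^a$ be the coordinates of $x_j$ in an orthonormal basis $e_1,\dots,e_N$ of the real span of $\Phi$. For $k\geq0$ set
\begin{equation}\label{eqn:ell}
\ell_k:=\frac12\sum_{a,j}j\,x_j^a\frac{\partial}{\partial x^a_{j+2k}}
+\frac14\sum_a\sum_{i+j=2k}\frac{\partial^2}{\partial x_i^a\partial x_j^a}+\frac N{16}\delta_{k,0},
\end{equation}
where $i,j$ are positive and odd. On $\F$ these operators belong to a Virasoro algebra of central charge $N$. On $K_\Phi$ they belong to a different one. Let $L(c,\Delta)$ denote the irreducible Virasoro module with central charge $c$ and lowest weight $\Delta$.

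\begin{thm}\label{thm:min}
The space $K_\Phi$ carries a unitary representation $\{L_k\}_{k\in\Z}$ of the Virasoro algebra with central charge $2N/(h+2)$, such that $L_k=\ell_k$ for $k\geq0$. It decomposes as follows:
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|l}
\Phi & K_\Phi\\ \hline
A_1 & L(\frac12,\frac1{16})\\
A_2 & L(\frac45,\frac18)\oplus L(\frac45,\frac{13}8)\\
E_6 & L(\frac67,\frac38)\oplus L(\frac67,\frac{23}8)\\
E_7 & L(\frac7{10},\frac7{16})\\
E_8 & L(\frac12,\frac12)\\
D_N & \bigoplus_{j\geq0}L\big(1,\frac{N(2j+1)^2}{16}\big)\quad\text{if $N$ is not an even square.}
\end{array}
\]
For $D_N=\{\pm e_a\pm e_b\}$ the lowest weight vectors are $\prod_{a=1}^NQ_{(j,j-1,\dots,1)}(x_1^a,x_3^a,\dots)$.
\end{thm}

The operators $L_k$ are given explicitly in equation \eqref{eqn:L}. Now suppose that $\h\subset H^{m,m}(X)$. For $k\geq1$, the $k$-th Virasoro operator of Eguchi, Hori and Xiong \cite{EHX} then has the form $2^{-k}(\ell_k+\cL_k)$, where $\cL_k$ involves only $\bs$. For a noncommutative polynomial $U$ in $L_{-1},L_{-2},\dots$, let $U^\sharp$ be obtained by the substitution $L_{-k}\mapsto-\cL_k$. For $f\in\F$ put
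\begin{equation}\label{eqn:pair}
\langle f,Z\rangle:=f\Big(\frac1j\frac{\partial}{\partial x_j^a}\Big)Z\,\Big|_{\bx=0},
\qquad Z_X^0:=\langle1,Z_X\rangle=Z_X(\bs,0).
\end{equation}

\begin{thm}\label{thm:rec}
Assume that $\h\subset H^{m,m}(X)$ and that $X$ satisfies the Virasoro constraints. Choose a real homogeneous orthonormal basis of $K_\Phi$ of the form $\{U_iv_i\}$, where each $v_i$ is a lowest weight vector. Then
\begin{equation}\label{eqn:rec}
Z_X=\sum_i\,(U_iv_i)(\bx)\;U_i^\sharp\,\langle v_i,Z_X\rangle .
\end{equation}
In particular, $Z_X$ is determined by $Z_X^0$ in types $A_1$, $E_7$ and $E_8$. In types $A_1,A_2,D_4,E_6,E_7,E_8$, the series $Z_X^0$ satisfies
\begin{equation}\label{eqn:BPZ}
\big(12\,\cL_1^2+(N+8)\,\cL_2\big)Z_X^0=0 .
\end{equation}
\end{thm}

Equation \eqref{eqn:BPZ} is a level two null vector equation in the sense of \cite{BPZ}. It involves only the restricted potential $Z_X^0$, whereas the Virasoro constraints couple $Z_X^0$ to invariants with insertions from $\h$.

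The Virasoro constraints hold when quantum cohomology is generically semisimple (cf. \cite{Gi} and \cite{T}). This covers all the classical examples above, by \cite{BM}, \cite{CMP} and \cite{Hu2}. A proof for all varieties has been announced in \cite{LW}, but we do not use it. The next statement is therefore unconditional.

\begin{cor}\label{cor:dP}
Let $X$ be a del Pezzo surface of degree $9-N$ with $N=6,7,8$. Let $Z_X^0$ be its descendant potential with insertions $1,c_1,c_1^2$, where curves are recorded only by their anticanonical degree. Then $Z_X^0$ satisfies \eqref{eqn:BPZ}. For $N=7,8$, formula \eqref{eqn:rec} recovers from $Z_X^0$ all descendant invariants of $X$, in every genus and every curve class.
\end{cor}

For an intersection of two quadrics, the first series needed after $Z_X^0$ is the one with insertions $\tau_0(e_1)\cdots\tau_0(e_N)$. This is the all-genus version of the special correlator of \cite{Hu2}. Theorems \ref{thm:min} and \ref{thm:rec} show that no further series is needed below weight $3N$.

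The geometric input to these theorems concerns one root at a time (Proposition \ref{pro:one}). To prove it, we carry the Hirota equations of KdV through Givental's formula, an idea from \cite{GM}, and then use degeneration in the manner of \cite{MP}. The relation between these Hirota equations and partitions with even parts was conjectured in \cite{ASY}. The main point of this paper is to solve the conditions for all roots simultaneously. We do so by identifying their sum with the zero mode of a conformal vector discovered by Dong, Li, Mason and Norton \cite{DLMN}. The free boson used in type $D$ is related to the one in \cite{DLY}, and product forms of minimal model characters are well known (see, for example, \cite{Ch}). We do not treat odd dimensions or infinite root systems, and we do not prove that the bound given by \eqref{eqn:Hilb} is attained.

Section \ref{sec:pre} fixes notation for Gromov-Witten invariants and Q-polynomials. In section \ref{sec:K} we compute $K_\Phi$ and prove Theorem \ref{thm:min}. In section \ref{sec:Vir} we prove Theorems \ref{thm:main} and \ref{thm:rec} and Corollary \ref{cor:dP}, using the statement for one root, whose proof occupies section \ref{sec:one}. Three $q$-series identities are checked in the appendix.

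\section{Preliminaries}\label{sec:pre}

\subsection{Gromov-Witten potentials}\label{sec:GW}

Denote the insertion \eqref{eqn:ins} by $\bu$, and set
\[
Z_X:=\exp\sum_{g,n,\beta}\frac{\hbar^{2g-2}\,\mathsf q^\beta}{n!}\,\langle\bu,\dots,\bu\rangle_{g,n,\beta}.
\]
We identify $\mathsf q^\beta$ and $\mathsf q^{\beta'}$ if $\beta$ and $\beta'$ have the same pairing with every class in $H^2(X)\cap\h^\perp$. For $m>1$ this only forgets torsion. A relatively ample class of the family lies in $\h^\perp$, so only finitely many effective classes are identified with each other. The coefficient of each monomial in $\mathsf q,\bs,\bx$ is a Laurent series in $\hbar$.

The Virasoro operators of $X$ are built from the Poincar\'e pairing, the unit, multiplication by $c_1(X)$, and the skew-adjoint operator $\mu$ which equals $p-m$ on $H^{p,q}(X)$ (cf. \cite{EHX} and \cite{Ge}).

\begin{lem}\label{lem:split}
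If $\mu(\h)=0$, then for $k\geq1$ the $k$-th Virasoro operator of $X$ equals $2^{-k}(\ell_k+\cL_k)$, where $\cL_k$ involves only $\bs$.
\end{lem}
{\bf Proof}: The Picard-Lefschetz reflection in a root $\al$ is a ring automorphism. It fixes $c_1(X)$ and acts trivially on $H^{2m+2}(X)$, so $c_1(X)\cup\al=0$. Hence $\mu$ and $c_1(X)$ vanish on $\h$ and preserve $\h^\perp$, which contains the unit. The operator therefore splits into two parts. If $u_i^a$ is the coefficient of $\tau_i(e_a)$, the part belonging to $\h$ is
\[
\frac1{2^{k+1}}\sum_a\bigg(\sum_{i\geq0}\frac{(2i+2k+1)!!}{(2i-1)!!}\,u_i^a\frac{\partial}{\partial u^a_{i+k}}
+\frac{\hbar^2}2\sum_{i+j=k-1}(2i+1)!!\,(2j+1)!!\frac{\partial^2}{\partial u_i^a\partial u_j^a}\bigg).
\]
Substituting $u_i^a=\hbar\,(2i+1)!!\,x^a_{2i+1}$ gives $2^{-k}\ell_k$. $\Box$

\subsection{Schur Q-polynomials}

Formula \eqref{eqn:pair} defines a positive definite inner product on real polynomials, in which $\partial/\partial x_j^a$ is adjoint to $jx_j^a$. Unitarity refers to its Hermitian extension. Let $\ell_{-k}$ be the adjoint of $\ell_k$. If $\deg$ is the degree operator, then $\ell_0=\frac12\deg+\frac N{16}$.

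For real $v\in\h$, let $\partial_j^v$ be the derivative in $x_j$ along $v$, and define
\[
\Gamma^v(z)=\sum_{n\in\Z}\Gamma^v_nz^n
:=\exp\Big(\sum_{j\ \rm odd}(v,x_j)z^j\Big)\exp\Big(-\sum_{j\ \rm odd}\frac{z^{-j}}j\,\partial_j^v\Big).
\]
Then $\Gamma^{-v}(z)=\Gamma^v(-z)$, and the adjoint of $\Gamma^v_n$ is $\Gamma^{-v}_{-n}$.

Fix a root $\al$ and use the coordinates \eqref{eqn:t}. Then $(\al,x_j)=2t_j$ and $\partial_j^\al=\partial/\partial t_j$, so $B(z):=\Gamma^\al(z)$ is Jing's vertex operator \cite{J}. Its modes satisfy
\begin{equation}\label{eqn:B}
B_rB_n+B_nB_r=2(-1)^r\delta_{r+n,0},\qquad B_0\cdot1=1,\qquad B_{-r}\cdot1=0\quad(r>0).
\end{equation}
For a strict partition $\la=(\la_1>\dots>\la_l>0)$, the Schur Q-polynomial is
\[
Q_\la(\bt)=B_{\la_1}\cdots B_{\la_l}\cdot1 .
\]
This is the normalization of \cite{Mac} and \cite{LY}. The $Q_\la$ form an orthogonal basis of $\C[\bt]$. By \eqref{eqn:B}, the operator $n_r:=\frac12(-1)^rB_rB_{-r}$, for $r>0$, fixes $Q_\la$ if $r$ is a part of $\la$ and kills it otherwise. Put
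\[
D_\al:=\sum_{r>0\ \rm odd}r\,n_r .
\]
This operator is positive semidefinite on $\F$, and
\begin{equation}\label{eqn:Kker}
K_\Phi=\bigcap_{\al\in\Phi}\ker D_\al .
\end{equation}
Since $Q_{2\la}(-\bt)=Q_{2\la}(\bt)$, all elements of $K_\Phi$ are invariant under the Weyl group.

\begin{lem}\label{lem:zero}
Let $\deg_\al$ be the degree in the variables $\bt$. Then
\[
\Gamma^{2\al}_0=1+8\deg_\al-16D_\al .
\]
\end{lem}
{\bf Proof}: Put $u=w/z$. We have $B(z)B(w)=\frac{1-u}{1+u}:\!B(z)B(w)\!:$, and the normally ordered product equals $\Gamma^{2\al}(z)$ at $w=z$. By \eqref{eqn:B}, the degree preserving part of $B(z)B(w)$ is
\[
\sum_{r\in\Z}u^{-r}B_rB_{-r}=\frac{1-u}{1+u}+2\sum_{r>0}(-1)^r(u^{-r}-u^r)\,n_r .
\]
The last sum is finite on each polynomial. Multiplying by $\frac{1+u}{1-u}$ and setting $u=1$ gives $\Gamma_0^{2\al}=1+8\sum_{r>0}(-1)^rr\,n_r$. Since $\deg_\al=\sum_{r>0}r\,n_r$, the lemma follows. $\Box$

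We say that a series in $\bt$ and other variables is of {\it even type} if it is a possibly infinite linear combination of the $Q_{2\la}(\bt)$ with coefficients independent of $\bt$. For a series $G$, this means that
\begin{equation}\label{eqn:even}
Q_\nu\Big(\frac1{2j}\frac{\partial}{\partial t_j}\Big)G\,\Big|_{\bt=0}=0
\qquad\text{for every strict partition $\nu$ with an odd part.}
\end{equation}

\begin{lem}\label{lem:KdV}
If $\tau$ is a tau function of the KdV hierarchy, then $G=\tau(\by+\bt)\,\tau(\by-\bt)$ is of even type.
\end{lem}
{\bf Proof}: The bilinear identity of the KdV hierarchy \cite[Chapter 14]{Kac} is
$\operatorname{Res}_z z^{2k}B(z)G\,dz=0$ for $k\geq0$. Hence $B_{-r}G=0$, and so $n_rG=0$, for all odd $r>0$. $\Box$

\section{Computing $K_\Phi$}\label{sec:K}

\subsection{The Virasoro action}

Define operators on $\F$ by
\begin{equation}\label{eqn:L}
L_k:=\frac2{h+2}\,\ell_k+\frac1{16(h+2)}\sum_{\al\in\Phi}\Gamma^{2\al}_{-2k},
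\qquad S_k:=\ell_k-L_k .
\end{equation}
We use the following result of \cite{DLMN}. Let $M=\sqrt2\,\Z\Phi$, and let $V_M$ be the lattice vertex operator algebra, with conformal vector $\omega$. All inner products in $M$ are even, so the cocycle can be taken trivial. Then
\[
\tilde\omega=\frac2{h+2}\,\omega+\frac1{h+2}\sum_{\al\in\Phi}e^{\sqrt2\al}
\qquad\text{and}\qquad\omega-\tilde\omega
\]
generate commuting Virasoro algebras, and $\tilde\omega$ has central charge $2N/(h+2)$.

Both vectors are fixed by the involution lifting $-1$. The ring $\F$ is the twisted $V_M$-module attached to the trivial character of $M/2M$ \cite[Chapter 9]{FLM}. On this module $\omega$ has modes $\ell_k$, and $e^{\sqrt2\al}$ acts by the field $2^{-4}z^{-4}\Gamma^{2\al}(z)$ in the variable $z^2$. Hence $\{L_k\}$ and $\{S_k\}$ are commuting representations of the Virasoro algebra on $\F$. They are unitary because $\Phi=-\Phi$.

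\begin{pro}\label{pro:S}
We have
\[
S_0=\frac2{h+2}\sum_{\al>0}D_\al .
\]
Consequently $K_\Phi=\ker S_0$, this space is preserved by all $L_k$, and $L_k=\ell_k$ on $K_\Phi$ for $k\geq0$.
\end{pro}
{\bf Proof}: There are $Nh/2$ positive roots. The sum of the orthogonal projections onto them commutes with the Weyl group, so it is the scalar $h/2$. Hence $\sum_{\al>0}\deg_\al=\frac h2\deg$. By Lemma \ref{lem:zero},
\[
(h+2)S_0=h\Big(\frac{\deg}2+\frac N{16}\Big)-\frac18\sum_{\al>0}\big(1+8\deg_\al-16D_\al\big)=2\sum_{\al>0}D_\al .
\]
Each $D_\al$ is positive semidefinite, so \eqref{eqn:Kker} gives $K_\Phi=\ker S_0$. The $L_k$ commute with $S_0$. If $f\in K_\Phi$ and $k>0$, then $S_0S_kf=-kS_kf$. Since $S_0$ has no negative eigenvalue, $S_kf=0$. $\Box$

By unitarity, $K_\Phi$ is an orthogonal direct sum of irreducible lowest weight modules. A lowest weight vector of degree $d$ has weight $\frac N{16}+\frac d2$. In degree zero there is only the constant $1$.

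\subsection{The minimal models}\label{sec:E}

For $\Phi=A_1,A_2,E_6,E_7,E_8$, the central charge is $1-\frac6{p(p+1)}$ with $p=3,5,6,4,3$ respectively. By the theorem of Friedan, Qiu and Shenker \cite{FQS}, the weight of a unitary module is then
\begin{equation}\label{eqn:Delta}
\Delta(n)=\frac{n^2-1}{4p(p+1)},\qquad n=|(p+1)r-ps|,\quad1\leq r<p,\quad1\leq s\leq p .
\end{equation}
The degree $d=2\Delta(n)-N/8$ must be a non-negative integer. This leaves the following possibilities.
\[
\begin{array}{c|l|c|c}
\Phi&\text{values of }n&d&\text{integral values of }d\geq0\\ \hline
A_1&1,2,5&(n^2-4)/24&0\\
A_2&1,2,3,4,7,8,9,13,14,19&(n^2-16)/60&0,\ 3\\
E_6&1,2,3,4,5,8,9,10,11,15,16,17,22,23,29&(n^2-64)/84&0,\ 5\\
E_7&1,2,3,6,7,11&(n^2-36)/40&0\\
E_8&1,2,5&(n^2-25)/24&0
\end{array}
\]
So $K_\Phi$ is irreducible in types $A_1,E_7,E_8$.

In type $A_2$, the only Weyl invariant of odd degree at most $3$ in $\F$ is, up to a scalar, the cubic invariant of $x_1$. In the coordinates \eqref{eqn:t} it involves only $1$ and $t_1^2=\frac12Q_{(2)}$, so it lies in $K_\Phi$.

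In type $E_6$, the exponents below $5$ are $1$ and $4$, so there is no equivariant quadratic map $\h\to\h$. Hence the only Weyl invariant of odd degree at most $5$ is the quintic invariant of $x_1$. Its coefficient of $t_1^4$ is a linear function on $\h\cap\al^\perp$ invariant under the Weyl group of $\Phi\cap\al^\perp=A_5$, and so it vanishes. Thus the quintic invariant lies in $K_\Phi$.

In both cases this invariant has the least odd degree in $K_\Phi$, so it is a lowest weight vector. This proves the first five rows of Theorem \ref{thm:min}. Equation \eqref{eqn:Hilb} for $E_6,E_7,E_8$ now follows from the character formula for minimal models, as checked in the appendix.

\subsection{Type $D$}

The ring $V=\C[y_1,y_3,\dots]$ is the basic module of $\widehat{\mathfrak{sl}}_2$ in its principal realization. We recall how it decomposes under the homogeneous Heisenberg subalgebra (cf. \cite[Chapter 14]{Kac} and \cite{FLM}). Take $y_j=x_j^a$ and put $H_n^a:=\frac12\Gamma^{2e_a}_{-2n}$. Then $[H_r^a,H_n^a]=2r\delta_{r+n,0}$, the contribution of the variables $\bx^a$ to $\ell_k$ is $\frac14\sum_n:\!H^a_{k-n}H^a_n\!:$, and
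\begin{equation}\label{eqn:hom}
V=\bigoplus_{j\geq0}\C[H^a_{-1},H^a_{-2},\dots]\;Q_{(j,j-1,\dots,1)}(\bx^a).
\end{equation}
The $j$-th generator is killed by $H_n^a$ for $n>0$, and has eigenvalue $(-1)^j(j+\frac12)$ for $H_0^a$. These generators are usually written as staircase Schur polynomials, which are proportional to the staircase Q-polynomials \cite[III.8]{Mac}.

Let $\Phi=\{\pm e_a\pm e_b\}$, so that $h+2=2N$. We have $\Gamma^{2e_a\pm2e_b}(z)=\Gamma^{2e_a}(z)\Gamma^{2e_b}(\pm z)$. Put $H=\sum_aH^a$ and $J^{ab}=H^a-H^b$. Then equation \eqref{eqn:L} becomes
\[
L_k=\frac1{4N}\sum_n:\!H_{k-n}H_n\!:,\qquad
S_0=\frac1{4N}\sum_{a<b}\Big((J_0^{ab})^2+2\sum_{n>0}J^{ab}_{-n}J^{ab}_n\Big).
\]
Since $J_{-n}^{ab}$ is adjoint to $J_n^{ab}$, the space $K_\Phi$ is the common kernel of all $J_n^{ab}$ with $n\geq0$. Decompose each factor of $\F=V^{\otimes N}$ by \eqref{eqn:hom}. The conditions with $n=0$ force the same index $j$ in all factors. The conditions with $n>0$ allow only the creation operators $H_{-n}$. Therefore
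\[
K_\Phi=\bigoplus_{j\geq0}\C[H_{-1},H_{-2},\dots]\prod_{a=1}^NQ_{(j,j-1,\dots,1)}(\bx^a).
\]
The $j$-th summand is a Virasoro submodule with the character of the Verma module of weight $N(2j+1)^2/16$. At $c=1$ a Verma module is irreducible unless four times its weight is the square of an integer \cite{KR}. Here this happens only when $N$ is an even square. This completes the proof of Theorem \ref{thm:min}.

For every $N$, Gauss's identity shows that the Hilbert series of $K_\Phi$ is
\[
\frac{\sum_{j\geq0}q^{Nj(j+1)/2}}{\prod_{k\geq1}(1-q^{2k})}
=\prod_{k\geq1}\frac{1-q^{2Nk}}{(1-q^{2k})(1-q^{N(2k-1)})}.
\]
This is \eqref{eqn:Hilb}, since the degrees are $2,4,\dots,2N-2$ and $N$.

\subsection{Type $A$}

Let $n=N+1=h$ and $\Phi=\{e_a-e_b\}\subset\C^n$. Then $V^{\otimes n}=\F\otimes\C[\by]$, where $\by$ is the average of the $n$ sets of variables. Let $V_n\subset V^{\otimes n}$ be the $\widehat{\mathfrak{sl}}_2$-submodule generated by $1$. It is irreducible of highest weight $n\Lambda_0$. The principal specialization of the Weyl-Kac formula \cite[Chapter 10]{Kac} gives its Hilbert series:
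\begin{equation}\label{eqn:Vn}
\prod_{j\ \rm odd}\frac1{1-q^j}\prod_{j\not\equiv0,\pm1\bmod n+2}\frac1{1-q^j}.
\end{equation}

The module $V_2$ is spanned by the vectors $\tau\otimes\tau$ with $\tau$ in the group orbit of $1$. Such $\tau$ are KdV tau functions, so $V_2\subset\ker D_{e_1-e_2}$ by Lemma \ref{lem:KdV}. Since $\prod_k(1+q^{2k})=\prod_k(1-q^{4k-2})^{-1}$, the two spaces have the same Hilbert series. Hence they are equal.

Elements of $K_\Phi$ are symmetric, so it follows that
\[
K_\Phi\otimes\C[\by]=\operatorname{Sym}^nV\cap\big(V_2\otimes V^{\otimes(n-2)}\big).
\]
Kac and Peterson proved that the kernel of $\operatorname{Sym}V^*\to\bigoplus_nV_n^*$ is generated in degree two, where $*$ denotes the graded dual (cf. \cite{KP} and \cite[Section 10.1]{Ku}). Dually, the above intersection equals $V_n$. So the Hilbert series of $K_\Phi$ is the second product in \eqref{eqn:Vn}. Since the degrees are $2,\dots,n$, this is \eqref{eqn:Hilb}.

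\section{Virasoro constraints and reconstruction of $Z_X$}\label{sec:Vir}

The following proposition will be proved in section \ref{sec:one}. In it, $Z_X$ is defined with $\h=\C\al$ and $x_j=t_j\al$.

\begin{pro}\label{pro:one}
For every root $\al$, the series $Z_X(\bs,\bt)$ is of even type.
\end{pro}

\noindent{\bf Proof of Theorem \ref{thm:main}}: Let $\al\in\Phi$. The potential defined with the whole space $\h$ is obtained from the one in Proposition \ref{pro:one} by specializing Novikov variables and rescaling variables in $\al^\perp$. These operations preserve \eqref{eqn:even}. So each homogeneous component of $Z_X$ is killed by every $D_\al$, and the first assertion follows from \eqref{eqn:Kker}. Equation \eqref{eqn:Hilb} was proved in section \ref{sec:K}. $\Box$

\medskip
\noindent{\bf Proof of Theorem \ref{thm:rec}}: Let $f\in K_\Phi$ and $k\geq1$. By Theorem \ref{thm:main}, Proposition \ref{pro:S} and Lemma \ref{lem:split},
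\[
\langle L_{-k}f,Z_X\rangle=\langle f,L_kZ_X\rangle=\langle f,\ell_kZ_X\rangle=-\cL_k\langle f,Z_X\rangle .
\]
By induction,
\begin{equation}\label{eqn:U}
\langle Uf,Z_X\rangle=U^\sharp\langle f,Z_X\rangle .
\end{equation}
Expanding the homogeneous components of $Z_X$ in the given basis of $K_\Phi$ proves \eqref{eqn:rec}.

Now let $w=(12L_{-1}^2-(N+8)L_{-2})\cdot1$, and let $c=2N/(h+2)$. Since $1$ has weight $N/16$, the Virasoro relations give
\[
L_1w=0,\qquad L_2w=\frac{9N}2-(N+8)\Big(\frac N4+\frac c2\Big).
\]
The last expression vanishes exactly when $c=\frac{N(10-N)}{2(N+8)}$. For $N=1,2,4,6,7,8$ this value is $\frac12,\frac45,1,\frac67,\frac7{10},\frac12$. These are the central charges for $A_1,A_2,D_4,E_6,E_7,E_8$. In these cases $\langle w,w\rangle=0$, so $w=0$. Equation \eqref{eqn:U} then gives \eqref{eqn:BPZ}. $\Box$

For example, in type $A_1$ the expansion begins
\[
Z_X=Z_X^0-2\,Q_{(2)}(\bt)\,\cL_1Z_X^0-Q_{(4)}(\bt)\,\cL_2Z_X^0+\cdots .
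\]

\noindent{\bf Proof of Corollary \ref{cor:dP}}: Here $\h$ is the orthogonal complement of $c_1(X)$ in $H^2(X)$, and the Virasoro constraints hold by \cite{BM} and \cite{T}. So Theorem \ref{thm:rec} applies. By the divisor equation, the dependence of $Z_X$ on $x_1$ amounts, after a triangular change of variables, to weighting each class $\beta\neq0$ by $e^{\hbar(\beta,x_1)}$. These exponentials separate the finitely many effective classes of a given degree. $\Box$

\begin{rem}{\rm
In type $A_1$, the assumption $\h\subset H^{m,m}(X)$ can be removed if all smooth fibres of the family satisfy the Virasoro constraints. After a double cover of the base, the monodromy around the nodal fibre is trivial. The Hodge decomposition then has a limit \cite[Section 4]{S}. Its grading operator $\mu_0$ is skew-adjoint and commutes with the reflection in $\al$, so $\mu_0\al=0$. The potential is constant in the family, and the Virasoro operators are polynomial in $\mu$. Hence the constraints also hold for $\mu_0$, and Theorem \ref{thm:rec} holds with $\cL_k$ defined by $\mu_0$.}
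\end{rem}

\section{Identities for a single vanishing cycle}\label{sec:one}

In this section we prove Proposition \ref{pro:one}. We treat in turn a quadric, a quadric relative to a hyperplane section, and the general case.

\subsection{The quadric}

Let $Y$ be a smooth quadric of dimension $2m$, and let $\al$ be a primitive class with $(\al,\al)=2$. Curves in $Y$ are recorded by their degree. Changing the sign of one diagonal coordinate is an automorphism of $Y$. It fixes a smooth hyperplane section $E$ pointwise, and acts on $H^*(Y)$ by the reflection $\sigma$ in $\al$. In particular $\al|_E=0$.

\begin{lem}\label{lem:Y}
The series $Z_Y(\bs,\bt)$ is of even type.
\end{lem}
{\bf Proof}: Fix a nonzero value of $\mathsf q$. Let $\Omega$ be the cohomological field theory of $Y$, and let $\Omega^0$ be its degree zero part. The ancestor potential is
\[
\A(\bu)=\exp\sum_{2g-2+n>0}\frac{\hbar^{2g-2+n}}{n!}\int_{\overline{\mathcal M}_{g,n}}\Omega_{g,n}\big(\bu(\psi_1),\dots,\bu(\psi_n)\big),
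\]
where now $\bu(z)=\sum_k\big(s_k+(2k+1)!!\,t_{2k+1}\al\big)z^k$. We have rescaled $\bs$ by $\hbar$, which does not affect \eqref{eqn:even}. Thus $\A$ is a power series in $\hbar$ with polynomial coefficients. Define $\A^0$ in the same way from $\Omega^0$.

{\bf Step 1}. The small quantum cohomology of $Y$ is semisimple \cite{CMP}. Its automorphism $\sigma$ permutes the primitive idempotents $\epsilon_i$ and has a one dimensional $(-1)$-eigenspace. So it is a transposition, say of $\epsilon_1$ and $\epsilon_2$. Put $\theta_i=(\epsilon_i,\epsilon_i)^{1/2}$, with $\theta_1=\theta_2$. Then $\al=\pm(\epsilon_1-\epsilon_2)/\theta_1$.

In the orthonormal basis $\epsilon_i/\theta_i$, the series $\A^0$ is a product of copies of $\tau_{KW}$ with parameters $\hbar/\theta_i$. The first two factors are $\tau_{KW}(\by+\bt)\,\tau_{KW}(\by-\bt)$, with equal parameters, and the others do not involve $\bt$. By Kontsevich's theorem and Lemma \ref{lem:KdV}, $\A^0$ is of even type.

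{\bf Step 2}. By Teleman's theorem (cf. \cite{T} and \cite{P}), there is a unique series $R(z)=1+O(z)$ with $R(z)R^*(-z)=1$ such that $\Omega=R.\Omega^0$. By uniqueness, $R$ commutes with $\sigma$. Hence $R$ preserves $\al^\perp$, and $R(z)\al=\rho(z)\al$ with $\rho(z)\rho(-z)=1$.

Let $\iota$ be the isometry which equals $(-1)^p$ on $H^{2p}(Y)$. For $\gamma_i\in H^{2p_i}(Y)$, curves of degree $d$ contribute to $\Omega_{g,n}(\gamma_1,\dots,\gamma_n)$ in complex codimension $\sum p_i+2m(g-1-d)$. So applying $\iota$ to all insertions multiplies the codimension $k$ part of $\Omega$ by $(-1)^k$. Replacing $R(z)$ by $R(-z)$ has the same effect. By uniqueness, $R(-z)=\iota R(z)\iota$. Hence $\rho$ is even, and so $\rho=1$.

{\bf Step 3}. Givental's formula (cf. \cite{Gi} and \cite{P}) obtains $\A$ from $\A^0$ by three operations. The first is translation by $\hbar^{-1}z(\mathbf 1-R^{-1}(z)\mathbf 1)$. The second is the exponential of a second order differential operator whose constant coefficients are those of
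\[
\frac{\eta^{-1}-\big(R^{-1}(z)\otimes R^{-1}(w)\big)\eta^{-1}}{2(z+w)},
\]
where $\eta^{-1}$ is the inverse of the Poincar\'e pairing. The third is the substitution $\bu\mapsto R^{-1}\bu$. By Step 2, all three involve only $\bs$.

The conditions \eqref{eqn:even} are polynomial identities among the derivatives of the logarithm of the series at $\bt=0$. The translation is of order $z^2$, so by the dimension constraint it changes each coefficient of $\log\A^0$ by a finite sum. It therefore preserves these identities. The other two operations act linearly on each polynomial coefficient of the series in $\hbar$. Hence $\A$ is of even type. Its coefficients are polynomial in $\mathsf q$, so this also holds when $\mathsf q$ is a formal variable.

{\bf Step 4}. Define $S(z)$ by
\[
(a,S(z)b)=(a,b)+\sum_{d>0}\mathsf q^d\Big\langle a,\frac b{z-\psi}\Big\rangle_{0,2,d}.
\]
By the formula of Kontsevich and Manin (cf. \cite{KM} and \cite{Gi}), the terms of $\log Z_Y$ with $2g-2+n>0$ add up to $\log\A([S\bu]_+)$. The operator $S$ commutes with $\sigma$, so $S(z)\al=\chi(z)\al$. The invariant $\langle\al,\tau_k(\al)\rangle_{0,2,d}$ vanishes unless $k+1=2md$, so $\chi$ is even. Since $S(z)S^*(-z)=1$, we get $\chi=1$. Thus the substitution $\bu\mapsto[S\bu]_+$ involves only $\bs$.

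It remains to see that the unstable terms do not depend on $\bt$. Those with one insertion of $\al$ vanish by $\sigma$-invariance. Those with two insertions have generating series $2(\chi(z)\chi(w)-1)/(z+w)=0$. $\Box$

\subsection{The relative quadric}

Fix a homogeneous basis $\{\gamma_b\}$ of $H^*(E)$, with dual basis $\{\gamma^b\}$. Let $\xi$ be a partition whose parts are weighted by this basis. Let $Z_\xi(\ba,\bt)$ be the generating series of possibly disconnected invariants of $Y$ relative to $E$, with relative condition $\xi$ and insertion
\[
\sum_ka_k\tau_k(\mathbf 1)+\hbar\sum_k(2k+1)!!\,t_{2k+1}\tau_k(\al).
\]
The degree of these curves is $|\xi|$. Each connected component of genus $g$ is weighted by $\hbar^{2g-2}$.

We use Li's degeneration formula \cite{Li} in the following situation. A variety degenerates, with smooth total space, to the transverse union $Y\cup_EW$. One class on the total space restricts to $\al$ on $Y$ and to zero on $W$. All other insertions, apart from the unit, restrict to zero on $Y$. Then the potential of the general fibre is
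\begin{equation}\label{eqn:deg}
\sum_\xi Z_\xi(\ba,\bt)\,W_\xi .
\end{equation}
Here $W_\xi$ is the disconnected relative potential of $(W,E)$ with the dual relative condition, multiplied by $\hbar^{2l(\xi)}$ and by a nonzero combinatorial constant. We include the Novikov variables in $W_\xi$. This series does not depend on $\bt$. The formula comes from an identity of virtual cycles, so the classes need only be defined over a small disc.

The next lemma is a form of the triangularity argument of \cite{MP}.

\begin{lem}\label{lem:rel}
Every $Z_\xi(\ba,\bt)$ is of even type.
\end{lem}
{\bf Proof}: Degenerate $Y$ to the normal cone of $E$. Then $W$ is a $\mathbb P^1$-bundle over $E$, with a second section $E_0$ disjoint from $Y$. The class $\al$ extends by pull-back from $Y$, and the extension vanishes on $W$ because $\al|_E=0$. The push-forward of $\gamma_b$ to $Y$ lies in $\al^\perp$. It extends to a class which is zero on $Y$ and equals $[E_0]\gamma_b$ on $W$. Let $y_{k,b}$ be the variable for its $k$-th descendant. By Lemma \ref{lem:Y}, the sum \eqref{eqn:deg} is of even type.

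Fix a strict partition $\nu$ with an odd part, and let $v_\xi(\ba)$ be the left side of \eqref{eqn:even} for $G=Z_\xi$. Then $\sum_\xi v_\xi W_\xi=0$. Suppose that some $v_\xi$ is nonzero, and let $d$ be the least value of $|\xi|$ for which this happens. Among the monomials in $\ba$ which occur in some $v_\xi$ with $|\xi|=d$, choose one of least degree. Let $c_\xi(\hbar)$ be its coefficient in $v_\xi$.

The exponent of $\mathsf q$ in a term of $W_\xi$ is $|\xi|$ plus the degree of the projection of the curve to $E$. Taking the coefficient of $\mathsf q^d$ times the chosen monomial therefore gives
\begin{equation}\label{eqn:fib}
\sum_{|\xi|=d}c_\xi(\hbar)\,W_\xi^{\rm fib}=0 ,
\end{equation}
where $W_\xi^{\rm fib}$ is the contribution of fibre classes at $\ba=0$.

Divide \eqref{eqn:fib} by $W_\emptyset^{\rm fib}$. This removes the components without relative markings. A component of genus $g$ with $l\geq1$ relative markings has total weight $\hbar^{2g-2+2l}$. So $W_\xi^{\rm fib}/W_\emptyset^{\rm fib}$ is a power series in $\hbar$. Its constant term is a nonzero multiple of $\prod_{(k,b)\in\xi}f_{k,b}(\by)$, where $f_{k,b}$ is the series of connected genus zero fibre class invariants with the single relative condition $(k,\gamma^b)$.

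The coefficient of $y_{j,b'}$ in $f_{k,b}$ is an integral over a moduli space which fibres over $E$ with relative virtual dimension $k$. The integrand is a class of codimension $j+1$ times the pull-back of $\gamma_{b'}\gamma^b$. So the coefficient vanishes for $j+1<k$. For $j+1=k$ it equals $\delta_{b,b'}$ times the corresponding relative invariant of $\mathbb P^1$, which is $1/k!$ (cf. \cite{OP} and \cite{MP}).

Hence the linear parts of the $f_{k,b}$ are linearly independent, and so the $f_{k,b}$ are algebraically independent. The coefficient of the lowest power of $\hbar$ in \eqref{eqn:fib}, after the division, is a nontrivial polynomial relation among them. This is a contradiction. $\Box$

\subsection{The general case}

{\bf Proof of Proposition \ref{pro:one}}: By deformation invariance, we may assume that $X$ is close to the nodal fibre $X_0$. We restrict the family $\mathcal X$ to a small disc. Near the node it is given by the function $z_1^2+\dots+z_{2m+1}^2$. After a double cover of the disc, the total space has the local equation $\sum z_i^2=w^2$. Blow up its singular point. The new total space is smooth, and its central fibre is $Y\cup_EW$. Here $Y$ is the projective quadric $\sum z_i^2=w^2$, the divisor $E$ is $\{w=0\}$, and $W$ is the blow-up of $X_0$ at the node.

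In the chart with coordinates $w$ and $z_i/w$, the locus where all $z_i/w$ are real is the product of a sphere $S^{2m}$ with the disc. It is disjoint from $W$. It meets the smooth fibres in their vanishing spheres, and it meets $Y$ in a sphere disjoint from $E$. Multiply its Poincar\'e dual by $\pm(\sqrt{-1})^m$. The resulting class restricts to $\al$ on $X$, to zero on $W$, and to a primitive class of square $2$ on $Y$.

Up to homotopy, $\mathcal X$ is obtained from $X$ by attaching a cell along the vanishing sphere. So the image of $H^*(\mathcal X)\to H^*(X)$ is $\al^\perp$. Lift the classes in $\al^\perp$ to $\mathcal X$, and pull them back to the new total space. Since $Y$ maps to a point of $\mathcal X$, those of positive degree vanish on $Y$. Our Novikov variables record exactly the pairings with $H^2(\mathcal X)$, so they are defined on the whole family.

Thus $Z_X$ is given by \eqref{eqn:deg}. By Lemma \ref{lem:rel}, it is of even type. $\Box$

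\appendix
\section{Some $q$-series identities}

We verify \eqref{eqn:Hilb} for $E_6,E_7,E_8$. Let $\varphi=\prod_{k\geq1}(1-q^{2k})$. In the notation of \eqref{eqn:Delta}, the formula of Rocha-Caridi \cite{RC} for the module with labels $(r,s)$ is
\[
\operatorname{tr}q^{2L_0}=\frac1\varphi\sum_{k\in\Z}\Big(q^{2\Delta(2p(p+1)k+(p+1)r-ps)}-q^{2\Delta(2p(p+1)k+(p+1)r+ps)}\Big).
\]
The modules found in section \ref{sec:E} have labels $(2,1)$, together with $(4,1)$ in type $E_6$. Since $\deg=2L_0-N/8$, the Hilbert series of $K_\Phi$ is $\Theta_\Phi/\varphi$, where
\begin{align*}
\Theta_{E_6}&=\sum_{k\in\Z}(-1)^k\big(q^{21k^2-8k}+q^{21k^2+22k+5}\big),\\
\Theta_{E_7}&=\sum_{k\in\Z}(-1)^kq^{10k^2+6k},\\
\Theta_{E_8}&=\sum_{k\in\Z}\big(q^{24k^2-10k}-q^{24k^2+26k+6}\big).
\end{align*}
For $E_7$ we use Jacobi's triple product identity. For $E_6$ and $E_8$ we use the quintuple product identity
\[
\sum_{k\in\Z}u^{k(3k+1)/2}(z^{3k}-z^{-3k-1})
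=\prod_{k\geq1}(1-u^k)(1-zu^k)(1-z^{-1}u^{k-1})(1-z^2u^{2k-1})(1-z^{-2}u^{2k-1})
\]
with $(u,z)=(q^{14},-q^{-5})$ and $(u,z)=(q^{16},q^{-6})$ respectively. This gives
\begin{align*}
\Theta_{E_6}&=\prod_{k\geq1}\frac{(1-q^{14k})(1-q^{14k-4})(1-q^{14k-10})}{(1-q^{14k-5})(1-q^{14k-9})},\\
\Theta_{E_7}&=\prod_{k\geq1}(1-q^{20k})(1-q^{20k-4})(1-q^{20k-16}),\\
\Theta_{E_8}&=\prod_{k\geq1}(1-q^{16k})(1-q^{16k-6})(1-q^{16k-10})(1-q^{32k-4})(1-q^{32k-28}).
\end{align*}
So $\Theta_\Phi/\varphi=\prod_j(1-q^j)^{-1}$, where $j>0$ runs over the following residue classes:
\begin{align*}
E_6:&\quad 2,5,6,8,9,12\pmod{14},\\
E_7:&\quad 2,6,8,10,12,14,18\pmod{20},\\
E_8:&\quad 2,8,12,14,18,20,24,30\pmod{32}.
\end{align*}
In each case these are the degrees $d_i$ modulo $h+2$. $\Box$

\end{document}
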